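\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\DI}{\mathbf{DI}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\VSing}{\mathbf{VSing}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
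\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title{How much more than Bad and Singular is Dirichlet?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beresnevich, Guan, Marnat, Ram\'irez and Velani found continuum many vectors that are not badly approximable, have prescribed exponents of approximation by rational planes of every dimension, and have Dirichlet constant in a prescribed window. We shrink the window to a point $c$ and determine the Hausdorff and packing dimensions of the resulting set, in terms of the exponents and a single number $D(c)$. This follows from a variational principle with prescribed Dirichlet constant, valid for systems of linear forms, for all norms, and for every Diophantine condition that is insensitive to sublinear changes in the successive minima. In the last section we settle the weighted problem of the same authors: the Dirichlet improvable matrices that are neither badly approximable nor singular have full Hausdorff dimension if at least three weights are non-zero, and do not exist otherwise.
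\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Our aim is to measure what is left of the Dirichlet improvable set once its badly approximable and singular points are taken out. We begin with Dirichlet's theorem for systems of linear forms. Throughout, $\|\cdot\|$ is the maximum norm and $\langle y\rangle$ is the distance from $y$ to the nearest integer point.

\begin{thm}[Dirichlet]
For every real $m\times n$ matrix $A$ and every $Q\ge1$ there is $q\in\Z^n$ with $0<\|q\|\le Q$ and $\langle Aq\rangle^m\le Q^{-n}$.
\end{thm}

The \emph{Dirichlet constant} of $A$ is
\begin{equation}\label{theta}
\Theta(A):=\limsup_{Q\to\infty}\ Q^n\min_{0<\|q\|\le Q}\langle Aq\rangle^m\ \in[0,1].
\end{equation}
The sets $\DI$ and $\Sing$ of Dirichlet improvable and singular matrices are given by $\Theta<1$ and $\Theta=0$. The set $\Bad$ of badly approximable matrices is given by $\inf_{q\ne0}\|q\|^n\langle Aq\rangle^m>0$. By the work of Khintchine \cite{Kh} and Davenport \& Schmidt \cite{DS}, the \emph{Folklore set}
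$$\FS:=\DI\setminus(\Bad\cup\Sing)$$
is empty when $m=n=1$.

Regard $x\in\R^n$ as a $1\times n$ matrix. For $0\le d\le n-1$, the exponent $\omega_d(x)$ is the supremum of the $\omega$ such that infinitely many $d$-dimensional rational affine subspaces $L$ satisfy $\mathrm{dist}(x,L)\le H(L)^{-1-\omega}$, where $H(L)$ is the height. Call $\tau=(\tau_0,\dots,\tau_{n-1})\in[0,\infty]^n$ \emph{admissible} if $\tau_0\ge1/n$ and
\begin{equation}\label{adm}
\frac{d\,\tau_d}{\tau_d+d+1}\le\tau_{d-1}\le\frac{(n-d)\tau_d-1}{n-d+1}\qquad(1\le d\le n-1).
\end{equation}
Laurent \cite{Lau} and Roy \cite{Roy} showed that these are exactly the tuples of exponents of totally irrational points. Let $\bE(\tau)$ be the set of $x$ with $\omega_d(x)=\tau_d$ for all $d$.

\begin{thm}[{\cite[Theorem 1.5]{BGMRV}}]\label{old}
Let $n\ge2$, let $\eps\in(0,1)$ and let $\tau$ be admissible. Then $\bE(\tau)\setminus\Bad$ contains continuum many $x$ with $\eps e^{-10(n+1)^2(n+10)}\le\Theta(x)\le\eps$.
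\end{thm}

\noindent\textbf{Question.} Can the constant be prescribed exactly, and how large is the resulting set?

Later work has given existence results and lower bounds. Schleischitz \cite{S1,S2} showed that vectors outside $\Bad$ attain every Dirichlet constant. In the simultaneous form he obtained the lower bounds $3n/8+o(n)$ and $n-1$ for the Hausdorff and packing dimensions of the level sets. Hussain, Schleischitz \& Ward \cite{HSW} obtained the Hausdorff dimension bound $n-2$ for one linear form and small constants, together with results for matrices. Agin \& Weiss \cite{AW} proved that the Dirichlet spectrum is an interval for all norms when $m+n\ge3$. Das, Fishman, Simmons \& Urba\'nski \cite[Theorem 3.15]{DFSU} proved that
$$\dim_H\FS\ \ge\ \delta_*:=mn-\frac{mn}{m+n},$$
which is the dimension of $\Sing$. Their variational principle describes the successive minima only up to a bounded error, so it does not detect the value of $\Theta$. We give a version that does.

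\subsection{The setup, further background and main results}

From now on $N:=m+n\ge3$. Write $v=(v^+,v^-)\in\R^m\times\R^n$, and put $V^+:=\R^m\times\{0\}$ and $V^-:=\{0\}\times\R^n$. Let $X$ be the space of unimodular lattices in $\R^N$, let $\lambda_i$ be the successive minima, and set
$$g_t:=\begin{pmatrix}e^{nt/N}I_m&0\\0&e^{-mt/N}I_n\end{pmatrix},\qquad u(A):=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad\Lambda_A:=u(A)\Z^N.$$
Thus $g_tu(A)g_{-t}=u(e^tA)$. Let $\bL_A(t):=(\log\lambda_i(g_t\Lambda_A))_{1\le i\le N}$. By Dani's correspondence, $\Bad$ and $\Sing$ consist of the $A$ whose trajectory $(g_t\Lambda_A)_{t\ge0}$ is bounded and divergent respectively.

Fix a continuous function $\varphi:X\to(0,\infty)$ that tends to zero at infinity, let $\Delta:=\max\varphi$, and redefine
$$\Theta(A):=\limsup_{t\to\infty}\varphi(g_t\Lambda_A).$$
The \emph{standard} choice $\varphi=\lambda_1^N$ gives \eqref{theta} and $\Delta=1$. Other choices give other norms, the simultaneous form of Dirichlet's theorem, and the intermediate constants of \cite[\S4.2]{BGMRV}. For $c\in(0,\Delta]$ put
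$$\FS(c):=\{A\notin\Bad:0<\Theta(A)\le c\},\qquad\FS^=(c):=\{A\notin\Bad:\Theta(A)=c\},$$
$$D(c):=\dim_H\FS(c).$$
We shall see that $\delta_*\le D(c)\le mn$. Our first theorem answers the question.

\begin{thm}\label{main}
Let $m=1$, $n\ge2$, $c\in(0,\Delta]$, and let $\tau$ be admissible. Put $\chi:=(n+1)(n-D(c))\in[0,n]$ and, for $1\le i\le n$,
$$y_i:=\frac i{n+1}-\frac1{1+\tau_{n-i}},\qquad
z_i:=\begin{cases}\displaystyle\min_{1\le j<i}\frac{(i-1)y_j-(j-1)y_i}{i-j}&\text{if }2\le i<\chi,\\[2ex] y_i/i&\text{otherwise.}\end{cases}$$
Then $\bE(\tau)\cap\FS^=(c)$ and $\bE(\tau)\cap\FS(c)$ both have packing dimension $D(c)$ and Hausdorff dimension
\begin{equation}\label{formula}
D(c)-\max_{1\le i\le n}\big\{ny_i+(i-\chi)z_i\big\}.
\end{equation}
\end{thm}

A Borel set of positive packing dimension has the cardinality of the continuum, so Theorem~\ref{old} follows.

\begin{remark}
If $\chi\le2$, which is always so for $n=2$, then \eqref{formula} equals
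\begin{equation}\label{simple}
\min_{0\le d\le n-1}\Big\{d+\frac{D(c)-d}{n-d}\cdot\frac{n+1}{1+\tau_d}\Big\}.
\end{equation}
For $n\ge3$ and small $c$ the exponents interact and \eqref{simple} can be wrong. Indeed, for the standard $\varphi$ we have $\chi\to n$ as $c\to0$ by \cite{CC}. If $n=3$, $\chi>2$ and $y_1=y_2=2y_3=y>0$, then \eqref{formula} is $D(c)-(5-\chi)y$, while \eqref{simple} is the smaller number $D(c)-(4-\chi/2)y$.
\end{remark}

\begin{remark}
Marnat \cite{Mar} showed that the set where $\omega_d=\tau_d$, for a single $d$, has Hausdorff dimension $d+(n+1)/(1+\tau_d)$. His preprint also states the value $2\sum_d(1+\tau_d)^{-1}$ for $\dim_H\bE(\tau)$. This can be too small. For $n=2$, $(1+\tau_1)^{-1}=0.3$ and $(1+\tau_0)^{-1}=0.63$ it is $1.86$, whereas \eqref{simple} with $c=\Delta$ is $1.89$. The upper bound in \cite{Mar} replaces the lower limit of a sum by the sum of the lower limits, but different exponents may be attained at different scales.
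\end{remark}

Theorem~\ref{main} is one case of a general principle. Call a Borel set $\cS$ of matrices \emph{saturated} if $A\in\cS$ and $\bL_B(t)-\bL_A(t)=o(t)$ imply $B\in\cS$. Any Borel condition on the ordinary and uniform exponents defines such a set. Templates $f$ and their local contraction rates $\delta(f,t)$ are recalled in \S\ref{PGN}. Let $\cT(\cS)$ be the set of templates on $[0,\infty)$ such that $\liminf\|f(t)\|/t=0$ and $f-\bL_A=o(t)$ for some $A\in\cS$. For $\alpha\le mn$ put
$$\delta_\alpha(f,t):=\begin{cases}\alpha&\text{if }f(t)=0,\\\delta(f,t)&\text{otherwise,}\end{cases}\qquad J_\alpha(f,T):=\int_0^T\delta_\alpha(f,t)\,dt.$$
The rate used in \cite{DFSU} is $\delta=\delta_{mn}$.

\begin{thm}\label{var}
Let $m+n\ge3$, $c\in(0,\Delta]$, and let $\cS$ be saturated. If $\cT(\cS)$ is empty then so is $\cS\cap\FS(c)$. Otherwise $\cS\cap\FS^=(c)$ is non-empty, and
\begin{align*}
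\dim_H\big(\cS\cap\FS^=(c)\big)=\dim_H\big(\cS\cap\FS(c)\big)&=\sup_{f\in\cT(\cS)}\liminf_{T\to\infty}\frac{J_{D(c)}(f,T)}T,\\
\dim_P\big(\cS\cap\FS^=(c)\big)=\dim_P\big(\cS\cap\FS(c)\big)&=\sup_{f\in\cT(\cS)}\limsup_{T\to\infty}\frac{J_{D(c)}(f,T)}T.
\end{align*}
\end{thm}

We also treat weights $\br\in\R^n_{\ge0}$ and $\bs\in\R^m_{\ge0}$, each with sum $1$. Replace $g_t$ by $\diag(e^{s_1t},\dots,e^{s_mt},e^{-r_1t},\dots,e^{-r_nt})$. The weighted Folklore set $\FS(\br,\bs)$ consists of the $A$ with
$$0=\liminf_{t\to\infty}\lambda_1(g_t\Lambda_A)<\limsup_{t\to\infty}\lambda_1(g_t\Lambda_A)<1.$$
Problem 4.1 of \cite{BGMRV} asks for a proof that this set is non-empty whenever $mn>1$, and its authors expect full dimension. For equal weights and $m=1$, full dimension is their Problem 3.1.

\begin{thm}\label{weights}
If at least three of the $m+n$ weights are non-zero, then $\dim_H\FS(\br,\bs)=mn$. Otherwise $\FS(\br,\bs)$ is empty.
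\end{thm}

Let $\VSing$ be the set of very singular matrices, that is, those with $\liminf\|\bL_A(t)\|/t>0$. The last two theorems show that the Folklore set is as large as it can be inside every saturated set.

\begin{cor}\label{cor}
For every saturated $\cS$, the sets $\cS\cap\FS$ and $\cS\setminus\VSing$ have the same Hausdorff dimension and the same packing dimension. Moreover, for $m=1$ and admissible $\tau$,
$$\dim_H\big(\bE(\tau)\cap\FS\big)=\min_{0\le d\le n-1}\Big\{d+\frac{n+1}{1+\tau_d}\Big\},\qquad\dim_P\big(\bE(\tau)\cap\FS\big)=n.$$
\end{cor}

\section{Preliminaries}

Unless indicated otherwise, implied constants in this section depend only on $m$ and $n$. To treat both dimensions at once, we let $(\dim,\Lim)$ stand for either $(\dim_H,\liminf)$ or $(\dim_P,\limsup)$.

\subsection{The parametric geometry of numbers}\label{PGN}

We recall the definitions of \cite[\S4]{DFSU}, with time rescaled. Consider a continuous piecewise linear map $f=(f_1,\dots,f_N)$ on an interval, with $f_1\le\dots\le f_N$, with $\sum f_i=0$, and with slopes in $[-m/N,n/N]$. It has a \emph{gap} at $j$ where $f_j<f_{j+1}$. It is a \emph{template} if, on every interval where there is a gap at $j$, the function
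$$k_j:=(f_1+\dots+f_j)'+jm/N$$
is non-decreasing and takes integer values between $\max(0,j-n)$ and $\min(j,m)$. Put $k_0=0$ and $k_N=m$. Two templates that agree at a common endpoint can be joined if $k_j$ does not drop at any gap there. In particular they can always be joined at a zero. Reversing time turns templates into templates, with $m$ and $n$ interchanged. We call $|f|:=-f_1\asymp\|f\|$ the \emph{depth}.

On an interval of linearity the gaps divide $\{1,\dots,N\}$ into blocks $(p,q]$. Call the first $k_q-k_p$ indices of each block positive and the others negative. Then $\delta(f,t)$ is the number of pairs $i<i'$ with $i$ positive and $i'$ negative.

We use the variational principle in the following form.

\begin{thm}[{\cite[\S4]{DFSU}}]\label{DFSU}
\begin{itemize}
\item[\rm(i)] For every $A$ there is a template $f$ with $\bL_A-f$ bounded.
\item[\rm(ii)] For every template $f$ on $[0,\infty)$, the set of $A$ with $\bL_A-f$ bounded is non-empty and has dimension at least $\Lim J_{mn}(f,T)/T$.
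\item[\rm(iii)] If a Borel set has dimension greater than $s$, then there are a matrix $A$ in it and a template $f$ with $\bL_A-f$ bounded and $\Lim J_{mn}(f,T)/T>s$.
\end{itemize}
\end{thm}

For a probability measure $\mu$ on matrices, let $I_\mu(A,T):=-\log\mu(\mathsf C)$, where $\mathsf C$ is the dyadic cube containing $A$ with side in $(e^{-T}/2,e^{-T}]$. We say that $\mathsf C$ has \emph{generation} $T$. A Borel set of dimension greater than $s$ carries a boundedly supported $\mu$ with
\begin{equation}\label{frost}
\Lim_{T\to\infty}I_\mu(A,T)/T>s\qquad\text{for $\mu$-almost every }A.
\end{equation}
Conversely, \eqref{frost} implies that every Borel set of positive measure has dimension greater than $s$. See \cite[Chapter 10]{Fal}.

\subsection{Modifying templates}

\begin{lemma}\label{close}
Let $f$ be a template on $[a,b]$.
\begin{itemize}
\item[\rm(i)] It can be prolonged to the left for a time $O(|f(a)|)$, and to the right for a time $O(|f(b)|)$, so as to vanish at both ends. On the right prolongation $\delta=mn$.
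\item[\rm(ii)] If $\delta_*\le\alpha\le mn$ then $\int_a^b\delta_\alpha(f,t)\,dt\le\alpha(b-a)+O(|f(a)|)$.
\item[\rm(iii)] For every $Z>0$ there is a template on $[0,Z]$ with mean rate $\delta_*$ whose depth increases at speed $m/N$ from $0$ and then decreases at speed $n/N$ to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) To the right, take $k_j=\min(j,m)$ at every gap and merge blocks when they meet. The positive indices are then $1,\dots,m$, and $f_1$ has slope at least $1/N^2$ until $f=0$. To the left, reverse time. Note that these prolongations depend only on the values $f(a)$ and $f(b)$.

(ii) Suppose first that $f$ vanishes exactly at $a$ and $b$. Join its dilates by the factors $1,2,3,\dots$ end to end. The average rate of the new template tends to the mean rate of $f$. A trajectory at bounded distance from it spends a zero proportion of its time in any compact set. Such matrices have Hausdorff dimension at most $\delta_*$ by \cite[Theorem 1.1]{KKLM}. By Theorem~\ref{DFSU}(ii), the mean rate of $f$ is therefore at most $\delta_*$. It follows that the mean of $\delta_\alpha$ is at most $\alpha$ for any template vanishing at both ends. Now apply (i), and discard the right prolongation, where the rate is at least $\alpha$.

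(iii) Take $f_2=\dots=f_N$, with $k_1=0$ for a time $nZ/N$ and then $k_1=1$. The two rates are $mn-m$ and $mn$.
\end{proof}

The next lemma gives a deep template a rising start and a falling end, without bringing it near zero. It needs $N\ge3$.

\begin{lemma}\label{ports}
Let $f$ be a template on $[a,b]$ with $|f|\ge R>0$. There is a template $\tilde f$ with $|\tilde f|\gg R$ such that $\tilde f_1$ has slope $n/N$ on an initial interval of length $R$ and slope $-m/N$ on a final interval of length $R$. It is obtained from $f$ by inserting at most two intervals of length $O(R)$, changing the values by $O(R)$ without changing $\delta$, and prolonging to the left and right for times $O(|f(a)|)$ and $O(|f(b)|)$.
\end{lemma}

\begin{proof}
Take $N$ lines with sum zero, $m$ of them \emph{rising} with slope $n/N$ and $n$ of them \emph{falling} with slope $-m/N$. Listed in increasing order, they form a template. For a value $y$ of a template put
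$$\varsigma(y):=-\frac{ny_1+my_{n+1}}N=\frac1N\Big(\sum_{i\le n}(y_i-y_1)+\sum_{i>n}(y_i-y_{n+1})\Big).$$
The \emph{free prolongation} goes backwards in time from $y$ along such lines, those through $y_1,\dots,y_n$ being the falling ones. Next to $y$ each $k_j$ is as small as possible, so it may precede any template starting at $y$. A weighted mean of the lines through $y_1$ and $y_{n+1}$ is constantly $-\varsigma(y)$, so the depth stays at least $\varsigma(y)$. Beyond the crossing of these two lines, the first component has slope $n/N$.

Put $r:=R/(8N)$. If $\varsigma(f(a))\ge r$, we attach the free prolongation at $a$.

Suppose that $\varsigma(f(a))<r$. At time $a$ the groups $f_1,\dots,f_n$ and $f_{n+1},\dots,f_N$ each have diameter less than $R/8$, and $f_{n+1}>0$. So the gap at $n$ exceeds $7R/8$. Let $[a,a_1]$ be the maximal, possibly trivial, interval on which $k_n=0$. There the lower group falls, the upper group rises, and $\delta=0$. Go backwards from $f(a_1)$ for a time $R/4$ along lines as above, but with the $n$-th line rising and the $(n+1)$-th falling. Next to $a_1$ we have $k_n=1$, and the other $k_j$ are minimal. So this piece may precede $f|_{[a_1,b]}$. The two groups do not meet. At the far end, the lower group has diameter at least $R/8$ if $n\ge2$, and the upper group does if $m\ge2$. Hence $\varsigma\ge r$ there, and we continue with the free prolongation. For a time $a_1-a$ it reproduces $f|_{[a,a_1]}$ up to $O(R)$, with $\delta=0$. After a further time $O(|f(a)|)$ it has the required start.

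The new template has depth at least $r$. Treat its right end in the same way, with time reversed and $r$ in place of $R$. The stretch that may be altered has a gap at $m$ with $k_m=m$. It cannot extend across the junction made above, at $a$ or $a_1$, because any gap at $m$ has $k_m<m$ just before that junction. So the left end is not disturbed.
\end{proof}

\subsection{Following trajectories}

Let $X_j:=\{\Lambda:\lambda_1(\Lambda)\ge e^{-j}\}$, a compact set. We say that $h\Lambda$ is \emph{$\eps$-close} to $\Lambda$ if $\|h-I\|\le\eps$. The difference $\varphi(h\Lambda)-\varphi(\Lambda)$ tends to zero as $h\to I$, uniformly in $\Lambda$. If $\Lambda'$ is $\eps$-close to $\Lambda$ and $\eps$ is small, then
\begin{equation}\label{shadow}
u(\xi)\Lambda=p\Lambda'\quad\text{for some $\xi=O(\eps)$ and some block lower triangular }p=I+O(\eps).
\end{equation}
The orbit of this lattice is $O(\eps)$-close to that of $\Lambda$ for $t\le0$, and to that of $\Lambda'$ for $t\ge0$.

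We say that $h\Lambda$ \emph{$K$-follows} $\Lambda$ for time $\ell$ if $g_th^{\pm1}g_{-t}$ have operator norm at most $K$ for all $t\in[0,\ell]$. The successive minima along the two orbits then differ by a factor at most $K$. For $K>1$ and $\Lambda\in X_j$, the lattices that $K$-follow $\Lambda$ for time $\ell$ have Haar measure $\asymp_{j,K}e^{-mn\ell}$. A set of lattices is \emph{$\ell$-separated} if none of them $2$-follows another for time $\ell$.

\begin{lemma}\label{decode}
Let $\Lambda\in X$.
\begin{itemize}
\item[\rm(i)] At most $O_K(1)$ elements of an $\ell$-separated set $K$-follow $\Lambda$ for time $\ell$.
\item[\rm(ii)] Let $\Sigma\in X_j$. The $\xi$ with $\|\xi\|\le1$ for which $u(\xi)\Sigma$ $K$-follows $\Lambda$ for time $\ell$ can be covered by $O_{j,K}(1)$ cubes of side $e^{-\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The pairs $(h,g_\ell hg_{-\ell})$ lie in a compact set, which we divide into finitely many small cells. If $h$ and $h'$ fall in the same cell, then $g_th'h^{-1}g_{-t}$ is near $I$ for $t=0$ and $t=\ell$. It is near $I$ in between too, since its entries are monotone in $t$.

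(ii) If $u(\xi)\Sigma=h\Lambda$, then $h^{-1}u(\xi)$ is bounded and maps $\Sigma$ onto $\Lambda$. There are $O_{j,K}(1)$ such maps. If $(\xi,h)$ and $(\xi',h')$ give the same map, then $u(\xi-\xi')=hh'^{-1}$. Conjugating by $g_\ell$ gives $\|\xi-\xi'\|\le K^2e^{-\ell}$.
\end{proof}

Finally, suppose that $t>0$ and $\lambda_1(g_t\Lambda)>\lambda_1(\Lambda)$. A shortest vector of $\Lambda$ must then have grown, so its image $v\in g_t\Lambda$ satisfies
\begin{equation}\label{rise}
\|v^-\|\le\|v^+\|\le e^{nt/N}\lambda_1(\Lambda).
\end{equation}
The same holds with time reversed and the roles of $v^+,v^-$ and of $m,n$ interchanged.

\section{Proof of Theorem \ref{var}}

Fix $c\in(0,\Delta]$. The theorem reduces to the following statement.

\begin{lemma}\label{key}
There is a number $D\in[\delta_*,mn]$ such that the following hold for every saturated $\cS$.
\begin{itemize}
\item[\rm(i)] If $f\in\cT(\cS)$ and $s<\Lim J_D(f,T)/T$, then $\cS\cap\FS^=(c)$ is non-empty and has dimension greater than $s$.
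\item[\rm(ii)] If $0<s<\dim(\cS\cap\FS(c))$ and $s\ne D$, then some $f\in\cT(\cS)$ has $\Lim J_D(f,T)/T\ge s$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{var} modulo Lemma \ref{key}]
If $A\in\cS\cap\FS(c)$, then $A$ is not singular, and Theorem~\ref{DFSU}(i) gives an element of $\cT(\cS)$. Since $\FS^=(c)\subset\FS(c)$, the lemma gives the theorem with $D$ in place of $D(c)$. Now let $\cS$ consist of all matrices. By Lemma~\ref{close}(ii) the supremum is $D$, attained at $f=0$. Hence $D=D(c)$.
\end{proof}

The idea behind the lemma is that a stretch of length $Z$ with rate $D$ contributes $(D-s)Z$ to $J_D(f,T)-sT$. A stretch of length $\frac{D-s}{mn-s}Z$ with rate $mn$ contributes the same amount. By exchanging such stretches, both in templates and in actual trajectories, we reduce each part of the lemma to Theorem~\ref{DFSU}.

\subsection{Building blocks}

An \emph{arc} is an orbit segment $(g_t\Lambda)_{0\le t\le\ell}$ of positive integer length. It is an \emph{$\eta$-arc} if $\ell\ge3$ and there are non-zero $v\in\Lambda$ and $w\in g_\ell\Lambda$, of norm at most $\eta$, with
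$$\|v^-\|\le2\|v^+\|\qquad\text{and}\qquad\|w^+\|\le2\|w^-\|.$$
We shall show that $\eta$-arcs can be joined up without leaving the cusp. This is a version of Bowen's specification property, and it rests on the next lemma.

\begin{lemma}\label{bridge}
Let $\Lambda,\Lambda'\in X$ contain primitive vectors $v\in V^-$ and $w\in V^+$ respectively. For all large $\ell$ there is a lattice $\Sigma_\ell$ such that $\Sigma_\ell\to\Lambda$ and $g_\ell\Sigma_\ell\to\Lambda'$ as $\ell\to\infty$, and
$$\lambda_1(g_t\Sigma_\ell)\le\max(\|v\|,\|w\|)\qquad(0\le t\le\ell).$$
\end{lemma}

\begin{proof}
Put $v_\ell:=v+e^{-n\ell/N}w$. Then $g_\ell v_\ell=w+e^{-m\ell/N}v$, and $\|g_tv_\ell\|\le\max(\|v\|,\|w\|)$ on $[0,\ell]$. Choose $a_\ell,b_\ell,k\in\SL_N(\R)$ with $a_\ell,b_\ell\to I$ and
$$a_\ell v=v_\ell,\qquad b_\ell w=g_\ell v_\ell,\qquad kw=v.$$
Then $s_\ell:=kb_\ell^{-1}g_\ell a_\ell$ fixes $v$. Let $Y$ be the set of lattices containing $v$ as a primitive vector. It contains $\Lambda$ and $k\Lambda'$. It suffices to show that $s_\ell W$ meets $W'$ for all large $\ell$, whenever $W,W'\subset Y$ are open and non-empty. For then we may take $\Sigma_\ell=a_\ell\Sigma$, with $\Sigma\in Y$ near $\Lambda$ and $s_\ell\Sigma$ near $k\Lambda'$.

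The stabiliser of $v$ is isomorphic to $\SL_{N-1}(\R)\ltimes\R^{N-1}$. This identifies $Y$ with the space of translates of unimodular lattices in $\R^{N-1}$, and $s_\ell$ with an affine map. Its linear part $M_\ell$ tends to infinity. Otherwise, along a subsequence, $s_\ell$ would be a bounded matrix times a transvection. It would then have $N-2\ge1$ singular values comparable to $1$, and $g_\ell$ has none.

There are $\rho>0$ and open sets $U,U'$ of lattices in $\R^{N-1}$ such that $W$ contains a ball of radius $\rho$ in the torus above each $\Gamma\in U$, and likewise for $W'$ and $U'$. By the Howe--Moore theorem, the measure of the set of $\Gamma\in U$ with $M_\ell\Gamma\in U'$ is bounded below for large $\ell$. We are done if, for one such $\Gamma$, the body $M_\ell B_\rho+B_\rho$ maps onto $\R^{N-1}/M_\ell\Gamma$, where $B_\rho$ is the ball about $0$. By transference this happens unless the dual of $M_\ell\Gamma$ has a non-zero vector $y$ with $\|y\|,\|M_\ell^{\mathsf T}y\|\ll1/\rho$. These $y$ fill a region whose volume tends to zero. By Siegel's mean value theorem, the measure of the exceptional $\Gamma$ tends to zero too.
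\end{proof}

\begin{prop}\label{glue}
There are constants $K$ and $G_1\le G_2\le\cdots$ with the following property. Let $\gamma_1,\gamma_2,\dots$ be arcs of lengths $\ell_1,\ell_2,\dots$, and let $\gamma_0$ be the point $\Z^N$, with $t_0=\ell_0=0$. Suppose that the end of $\gamma_{k-1}$ and the start of $\gamma_k$ lie in $X_{j_k}$. Then there are a matrix $B$ and integers $t_k$ such that $g_{t_k}\Lambda_B$ $K$-follows $\gamma_k$ and
$$1\le t_k-(t_{k-1}+\ell_{k-1})\le G_{j_k}.$$
If $\gamma_k$ is an $\eta_k$-arc for all large $k$, and $\eta_k\to0$, we can also arrange that
$$B\notin\Bad\qquad\text{and}\qquad\Theta(B)=\limsup_{k\to\infty}\,\max_{\gamma_k}\varphi.$$
The matrix $B$ and the $t_k$ can be taken to be Borel functions of the arcs.
\end{prop}

\begin{proof}
\emph{Step 1.} Consider an $\eta$-arc starting at $\Lambda$, with vectors $v$ and $w$. There is $\xi$, supported in one column and with entries at most $2$ in modulus, such that $u(\xi)w\in V^-$. Replace $\Lambda$ by $u(e^{-\ell}\xi)\Lambda$. Since $\ell\ge3$, the image of $v$ satisfies $\|v^-\|\le4\|v^+\|$. A bounded block lower unipotent matrix carries it into $V^+$. Apply this matrix too; it fixes $V^-$ pointwise.

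The new arc $O(1)$-follows the old one. Its first lattice has a primitive vector in $V^+$ and its last lattice has one in $V^-$, both of norm $O(\eta)$. Within time $\frac12\log(1/\eta)$ of either end, both arcs have $\lambda_1=O(\sqrt\eta)$. Elsewhere they are $O(\sqrt\eta)$-close. So $\varphi$ changes by an amount that tends to zero with $\eta$. For the second assertion we first modify the $\eta_k$-arcs in this way.

\emph{Step 2.} Let $\eps_j:=\eps_0/j$ with $\eps_0$ small, and let $C$ be a large constant. By mixing and compactness there is a finite list of arcs, called bridges, such that for any $\Lambda,\Lambda'\in X_{j+C}$ some bridge starts $\eps_j$-close to $\Lambda$ and ends $\eps_j$-close to $\Lambda'$. Suppose that $\Lambda$ and $\Lambda'$ have primitive vectors $v\in V^-$ and $w\in V^+$ of norm at most $1$. The quadruples $(\Lambda,v,\Lambda',w)$ form a compact set. So, by Lemma~\ref{bridge}, we can also require that $\lambda_1\le2\max(\|v\|,\|w\|)$ on the bridge. Let $G_j$ bound the lengths of all the bridges for indices up to $j$.

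\emph{Step 3.} Let $\Lambda_k$ be the start of $\gamma_k$. Beginning with $B_0=0$, we construct $B_k$ with
$$g_{t_k}\Lambda_{B_k}=p_k\Lambda_k,\qquad p_k=I+O(\eps_{j_k})\ \text{ block lower triangular.}$$
Let $t:=t_{k-1}+\ell_{k-1}$ and $\Sigma:=g_t\Lambda_{B_{k-1}}$. This lattice is the image of the end of $\gamma_{k-1}$ under a block lower triangular matrix near $I$. Such a matrix preserves $V^-$, so $\Sigma$ inherits the short vector from Step 1 when there is one. Take a bridge from $\Sigma$ to $\Lambda_k$, of length $\ell$. Two applications of \eqref{shadow} give $\xi=O(\eps_{j_k})$ such that the orbit of $u(\xi)\Sigma$ is $O(\eps_{j_k})$-close to the bridge and $g_\ell u(\xi)\Sigma=p_k\Lambda_k$. Put $B_k:=B_{k-1}+e^{-t}\xi$ and $t_k:=t+\ell$.

Let $B:=\lim B_k$. Summing a geometric series, we see that the trajectory of $B$ follows $\gamma_k$ and the bridge before it with error $O(\sup_{i\ge k}\eps_{j_i})$. If $\eta_k\to0$, then $j_k\to\infty$, so this error tends to zero. Also $\lambda_1$, and hence $\varphi$, tends to zero on the bridges. This gives the second assertion. Every choice is made from a finite list or by a formula, so it can be made Borel.
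\end{proof}

We can now define $D$. For integers $j\ge1$ and $T\ge0$, let $\cA_j(T)$ be the set of $\Lambda$ with $\Lambda,g_T\Lambda\in X_j$ for which there are integers $T_1\le0$ and $T_2\ge T$ such that:
\begin{itemize}
\item $\varphi(g_t\Lambda)\le c+1/j$ for $T_1\le t\le T_2$;
\item $g_{T_1}\Lambda$ has a non-zero vector with $\|v^-\|\le\|v^+\|\le1/j$;
\item $g_{T_2}\Lambda$ has a non-zero vector with $\|w^+\|\le\|w^-\|\le1/j$.
\end{itemize}
Let $\#_j(T)$ be the largest size of a $T$-separated subset of $\cA_j(T)$, and put
$$\sigma_j:=\limsup_{T\to\infty}\frac{\log\#_j(T)}T,\qquad\sigma:=\limsup_{j\to\infty}\sigma_j,\qquad D:=\max(\sigma,\delta_*).$$
Comparing Haar measures gives $\sigma\le mn$.

\begin{lemma}\label{alpha}
For each $i\ge1$ there is a $(1/i)$-arc $\pi_i$ with $|\max_{\pi_i}\varphi-c|\le1/i$. There is also a finite set $\cW_i$ of arcs, called letters, of each of the following kinds:
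\begin{itemize}
\item[\rm I.] $\beta=\sigma$ (if $\sigma>0$), and the letters are $(1/i)$-arcs on which $\varphi\le c+1/i$;
\item[\rm II.] $\beta=mn$;
\item[\rm III.] $\beta=0$, and there is one letter, a $(1/i)$-arc on which $\lambda_1\le1/i$.
\end{itemize}
In each case the letters have a common length $\ell_i\ge i$, their endpoints lie in a set $X_j$ with $G_j\le\ell_i/i$, and $\#\cW_i\ge e^{(\beta-1/i)\ell_i}$. For each $K'$, a given lattice $K'$-follows at most $O_{K'}(1)$ letters, uniformly in $i$.
\end{lemma}

\begin{proof}
For $\pi_i$ we use an intermediate value argument in the spirit of \cite{Kh,AW}. Lattices with non-zero vectors $v\in V^-$ and $w\in V^+$ are dense. Take one, $\Lambda$, with $\varphi(\Lambda)>c-1/i$. For $0<\theta\le1$, let $M_\theta$ act as $\theta$ on the span of $v,w$ and as $\theta^{-2/(N-2)}$ on a complement. Then
$$\lambda_1(g_tM_\theta\Lambda)\le\theta\min(\|g_tv\|,\|g_tw\|).$$
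So $\max_{t\in\R}\varphi(g_tM_\theta\Lambda)$ is continuous in $\theta$ and tends to zero with $\theta$. For some $\theta$ it lies in $(c-1/i,c]$, and a long segment of that orbit serves as $\pi_i$.

I. Choose $j\ge4i$ with $\sigma_j>\sigma-1/(2i)$, and a small $\eps$. Among the initial lattices of all the $\cA_j(T)$ choose a finite $\eps$-dense set, and fix for each of its members one past as in the definition. Do the same for the terminal lattices and their futures. In a largest $T$-separated subset of $\cA_j(T)$, a proportion $\gg_{j,\eps}1$ of the elements start $\eps$-close to the same chosen lattice and end $\eps$-close to the same chosen lattice. Attach the corresponding past and future to each of them by \eqref{shadow}. For small $\eps$ we obtain $(1/i)$-arcs with $\varphi\le c+1/i$. They have a common length $T+O_{j,\eps}(1)$, and their endpoints lie in a compact set independent of $T$. Their middle parts $2$-follow the separated elements, so Lemma~\ref{decode}(i) gives the last assertion. Now take a suitable large $T$.

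II. By mixing, the Haar measure of $X_1\cap g_{-T}X_1$ is bounded below for large $T$. A maximal $T$-separated subset therefore has $\gg e^{mnT}$ elements. Take $T$ large.

III. Apply Lemma~\ref{bridge}, with $\ell$ large, to a diagonal lattice $\Lambda=\Lambda'$ that has primitive vectors of norm $1/(2i)$ in both $V^+$ and $V^-$.
\end{proof}

\subsection{Cutting and pasting}\label{cut}

We say that a non-decreasing integer function $j(t)\to\infty$ is \emph{slow} if $C_{j(t)}=O(t^{1/4})$ for each of the finitely many sequences of constants $(C_j)$ in use. These include $j$ itself, $G_j$, the constants of Lemma~\ref{decode}(ii), and the corresponding data of $\cW_j$ and $\pi_j$, also with $j$ replaced by a fixed multiple. Slow functions always exist.

Let $\mu$ be a probability measure carried by a bounded Borel set of matrices. Suppose that each $A$ in this set has integer \emph{cut times} $0=b_0\le a_1\le b_1\le a_2\le\cdots$, which tend to infinity and are Borel in $A$. The intervals $[b_{k-1},a_k]$ are \emph{removed} and the intervals $[a_k,b_k]$ are \emph{kept}. Let $Z(T)$ be the removed time in $[0,T]$. Assume the following, uniformly in $A$, for some number $\alpha$.
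\begin{itemize}
\item[(H1)] For $T\ge1$ there are $O(\sqrt T)$ indices $k$ with $b_{k-1}\le T$, and for these $a_k-b_{k-1}=O(\sqrt T)$.
\item[(H2)] At each cut time $t$ we have $g_t\Lambda_A\in X_{j(t)}$, where $j$ is slow.
\item[(H3)] The matrices in a cube of generation $b$ that have $[b,a]$ as a removed interval meet at most $\exp\big((\alpha+o(1))(a-b)+O(a^{1/4})\big)$ cubes of generation $a$, as $b\to\infty$.
\end{itemize}

Fix $\rho>0$, one of the three kinds of letters, and a slow function $i(t)$. Choose $A$ according to $\mu$. For $k=1,2,\dots$, with $i=i(b_{k-1})$, list in turn:
\begin{itemize}
\item $\lfloor\rho(a_k-b_{k-1})/\ell_i\rfloor$ independent, uniformly random letters from $\cW_i$;
\item the arc $\pi_i$;
\item the trajectory of $A$ on $[a_k,b_k]$, if $a_k<b_k$.
\end{itemize}
Proposition~\ref{glue} turns this list into a random matrix $B$. Let $\nu$ be its law. A kept time $T$ for $A$ corresponds to a time $T'$ for $B$. When $a_k=b_k=T$, we let $T'$ be the end of $\pi_i$.

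\begin{lemma}\label{surgery}
At kept integer times we have $T'=T+(\rho-1)Z(T)+o(T)$ and, almost surely,
\begin{equation}\label{info}
I_\nu(B,T')\ge I_\mu(A,T)+(\beta\rho-\alpha)Z(T)-o(T).
\end{equation}
Consequently, if $\mu$ satisfies \eqref{frost}, and either $(\beta-s)\rho=\alpha-s$ or $Z(T)=o(T)$, then $\nu$ satisfies \eqref{frost}.
\end{lemma}

\begin{proof}
The bridges between letters of $\cW_i$ add a proportion at most $1/i$ to their length. The other bridges, the arcs $\pi_i$ and the rounding contribute $O(T^{1/4})$ for each $k$, and so $O(T^{3/4})$ in all. This gives the formula for $T'$. In particular $T'\asymp T$.

Fix an integer $T'$ and consider the outcomes for which it corresponds to a kept time $T$. The \emph{itinerary} of an outcome consists of $T$, the cut times up to $T$, and the times up to $T'$ at which the listed arcs begin. It involves $o(T')$ integers of size $O(T')$, so there are $e^{o(T')}$ itineraries. The itinerary determines $Z(T)$ and the set from which each letter is drawn.

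The \emph{record} of an outcome consists of its itinerary, the letters used before $T'$, and the cube $\mathsf C\ni A$ of generation $T$. The probability of a record is at most
$$P:=\mu(\mathsf C)\prod_{\rm letters}(\#\cW_i)^{-1}\le\mu(\mathsf C)\,e^{-\beta\rho Z(T)+o(T)}.$$

Fix an itinerary and a cube $\mathsf C'$ of generation $T'$. We claim that at most $e^{\alpha Z(T)+o(T)}$ records with this itinerary are compatible with $B\in\mathsf C'$. Take $B_0\in\mathsf C'$. Up to time $T'$ its trajectory $O(1)$-follows that of any $B\in\mathsf C'$, and hence each listed arc at the known time. This leaves $O(1)$ choices for each of the $o(T)$ letters. Next we locate $A$, one interval at a time. Given its cube of generation $b_{k-1}$, (H3) bounds the choices for its cube of generation $a_k$. Given that cube, (H2) and Lemma~\ref{decode}(ii) leave $O(T^{1/4})$ choices for its cube of generation $\min(b_k,T)$. Multiplying these bounds and using (H1) proves the claim.

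Let $\eps>0$, and let $\mathsf C'$ be the cube containing $B$. Sum the claim over all itineraries and cubes. It shows that the event $P<e^{-\alpha Z(T)-\eps T'}\nu(\mathsf C')$ has probability at most $e^{-\eps T'+o(T')}$. The Borel--Cantelli lemma now gives \eqref{info}.

Under either of the final hypotheses, \eqref{info} becomes
$$I_\nu(B,T')-sT'\ge I_\mu(A,T)-sT-o(T).$$
The times $T$ and $T'$ to which this applies have gaps $o(T)$, and $I_\mu,I_\nu$ are monotone in time. The last assertion follows.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

\noindent\textbf{Part (i).} Let $f\in\cT(\cS)$ and $s<\Lim J_D(f,T)/T$. By Lemma~\ref{close}(ii), $s<D$.

\emph{Step 1.} Choose times $t_k\to\infty$ with $\sum_{i\le k}|f(t_i)|=o(t_k)$. At each $t_k$ use Lemma~\ref{close}(i) to insert a passage from $f(t_k)$ to $0$ and back again. Also prolong $f$ to the left so that it starts at $0$. This changes $f$ and $J_D(f,\cdot)$ by $o(t)$. So we may assume that $f$ vanishes at $0$ and at arbitrarily large times.

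Let $j$ be slow and put $R_i:=j(i^2)$. In each window $[i^2,(i+1)^2]$ on which $|f|\le R_i$ somewhere, mark the interval from the first such time to the last. Between consecutive marked intervals lies a possibly trivial \emph{deep piece}. If a non-trivial deep piece runs from window $i$ to window $i'$, then $|f|\ge R_i$ on it, and its end depths are at most $R_i$ and $R_{i'}$. By Lemma~\ref{close}(ii), a marked interval of length $Z$ in window $i$ contributes at most $DZ+O(R_i)$ to $J_D$. All errors of size $O(R_i)$, one for each window up to time $T$, add up to $O(T^{3/4})$.

\emph{Step 2.} Suppose first that $D=\sigma$, and put $\kappa:=(D-s)/(mn-s)$. Form a template $f'$ as follows. Replace each marked interval, of length $Z$, by the zero template of length $\kappa Z$. Modify each non-trivial deep piece by Lemma~\ref{ports} with $R=R_i$, and then prolong it to zero at both ends by Lemma~\ref{close}(i). At corresponding times $T$ and $T'\asymp T$ we have
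$$J_{mn}(f',T')-sT'\ge J_D(f,T)-sT-o(T).$$
Hence $\Lim J_{mn}(f',T)/T>s$. By Theorem~\ref{DFSU}(ii) and countable stability, there are a constant $C_0$ and a measure $\mu$ satisfying \eqref{frost}, carried by a bounded set of $A$ with $\|\bL_A-f'\|\le C_0$. If $s<0$, a point mass will do.

\emph{Step 3.} In each modified deep piece keep the interval between two integer times, one near the middle of its initial rising stretch and one near the middle of its final falling stretch. Between zero stretches that are not separated by such a piece, put a trivial kept interval at a nearest integer. Remove everything else. Then (H1) and (H2) hold, and (H3) is trivial with $\alpha=mn$.

For large $i$ the rise and the fall are much greater than $C_0$. So \eqref{rise} and its mirror image show that the non-trivial kept arcs are $\eta$-arcs on which $\lambda_1\le\eta$, where $\eta\to0$. Apply \S\ref{cut} with letters of kind I and $\rho=1/\kappa$. By Proposition~\ref{glue} we have $B\notin\Bad$. We also have $\Theta(B)=c$, since $\max\varphi$ tends to $c$ on the arcs $\pi_i$ and has upper limit at most $c$ on the other arcs.

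The zero stretches have been restored to their original lengths. So a time $T$ for $f$ corresponds to a time $T+o(T)$ for $B$. On the kept intervals, $\bL_B$ and $f$ differ by $o(T)$ at corresponding times. The remaining intervals have length $o(T)$, and both functions are $o(T)$ at their ends. Both functions are Lipschitz, so $\bL_B-f=o(t)$ and $B\in\cS$. Finally $(\sigma-s)\rho=mn-s$, so $\nu$ satisfies \eqref{frost} by Lemma~\ref{surgery}. This proves (i) when $D=\sigma$.

\emph{Step 4.} Suppose that $D=\delta_*>\sigma$. Prolong the deep pieces of $f$ to zero, and replace each marked interval by the template of Lemma~\ref{close}(iii) of the same length. This changes $f$ by $o(t)$ and lowers $J_D$ by at most $o(T)$. Regard the part of each new template where the depth is at least $R_i$, if any, as a further deep piece. The marked intervals now have length $O(R_i)$, so the marked time up to $T$ is $o(T)$. Repeat Steps 2 and 3 with $\kappa=\rho=1$ and letters of kind III, using the case $Z(T)=o(T)$ of Lemma~\ref{surgery}.

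\medskip
\noindent\textbf{Part (ii).} Take $\mu$ satisfying \eqref{frost} and carried by a bounded subset of $\cS\cap\FS(c)$.

\emph{Step 1.} For $A\in\FS(c)$, the lower limit of $\lambda_1(g_t\Lambda_A)$ is zero and the upper limit is positive. By \eqref{rise} and its mirror image, both types of vector in the definition of $\cA_j$ occur at arbitrarily large integer times. Also $\varphi\le c+1/j$ eventually. So there is a time $t_j(A)$ after which every segment of the trajectory whose ends are at integer times and in $X_j$ is one of those counted by $\cA_j$. Restricting $\mu$ to a set of positive measure, we may take each $t_j$ independent of $A$.

Let $j(t)$ be slow, also with respect to $t_j$ and to constants $C_j$ with $\#_j(T)\le C_je^{(D+o(1))T}$, where $o(1)\to0$ as $j\to\infty$. In each window $[i^2,(i+1)^2)$ that contains an integer $t$ with $g_t\Lambda_A\in X_{j(i^2)}$, remove the interval from the first such integer to the last. There are infinitely many such windows, and (H1) and (H2) hold. Every element of $\cA_j(T)$ $2$-follows an element of a maximal $T$-separated subset. So Lemma~\ref{decode}(ii) gives (H3) with $\alpha=D$. On the kept intervals of length at least $2$, the value of $\lambda_1$ tends to zero uniformly. The other kept intervals have total length $O(\sqrt T)$.

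\emph{Step 2.} Apply \S\ref{cut} with
$$\text{kind II and }\rho=\frac{D-s}{mn-s}\ \text{ if }s<D,\qquad\text{kind III and }\rho=\frac{s-D}s\ \text{ if }s>D.$$
In both cases $(\beta-s)\rho=D-s$, so $\nu$ satisfies \eqref{frost}. The set of possible outputs is analytic, so it has a compact subset of positive $\nu$-measure. Theorem~\ref{DFSU}(iii) gives an output $B$, coming from some $A\in\cS$, and a template $f'$ with $\bL_B-f'$ bounded and
$$\Lim J_{mn}(f',T)/T>s.$$
On the copies of the kept intervals $f'$ is non-zero, apart from a set of times of density zero.

If $s>D$, the same is true on the letters, and the bridges and the $\pi_i$ take up time $o(T)$. Then $J_{mn}(f',T)\le\delta_*T+o(T)$ by Lemma~\ref{close}(ii). This contradicts $s>D\ge\delta_*$. Hence $s<D$.

\emph{Step 3.} Form a template $f$ from zero stretches of lengths $a_k-b_{k-1}$, alternating with the pieces of $f'$ on the copies of the kept intervals, each prolonged to zero at both ends. The prolongations take total time $o(T)$. As in Part (i) we get $f-\bL_A=o(t)$. Since $f$ vanishes at arbitrarily large times, $f\in\cT(\cS)$. Outside the copies of the kept intervals we use $\delta(f',t)\le mn$ and $(mn-s)\rho=D-s$ to obtain
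$$J_D(f,T)-sT\ge J_{mn}(f',T')-sT'-o(T).$$
Hence $\Lim J_D(f,T)/T\ge s$. \qed

\subsection{Further comment}

Theorem~\ref{var} expresses the dimensions through $D(c)$, but it does not evaluate $D(c)$. In particular we have not settled the following problem, which is the sharpest form of the question at the end of \cite[\S3.4]{BGMRV}.

\begin{problem}
For the standard $\varphi$, is $D(c)=\dim_H\{A:\Theta(A)\le c\}$ for every $c\in(0,1)$?
\end{problem}

The obstacle is that a bounded trajectory may have no route to the cusp along which $\varphi$ stays near or below $c$. One would need to show that such trajectories never carry more dimension than the others.

\section{The intermediate exponents revisited}

We now prove Theorem~\ref{main}. Here $m=1$, $N=n+1$ and $D=D(c)$. Since $D\ge\delta_*$, we have $0\le\chi\le n$. Put $H_j:=-(f_1+\dots+f_j)$, a concave function of $j$ with $H_0=H_N=0$. By \cite[Proposition 3.1]{Roy} (see also \cite[Lemma 2.1]{BGMRV}), the set $\bE(\tau)$ is saturated, and $f\in\cT(\bE(\tau))$ exactly when $\liminf|f(t)|/t=0$ and
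$$\limsup_{t\to\infty}H_j(t)/t=y_j\qquad(1\le j\le n).$$
Admissibility says that $0\le y_j\le j/N$, that $y_j/j$ is non-increasing, and that $y_j/(N-j)$ is non-decreasing.

\emph{Step 1: a potential.} Potential functions were used in this way in \cite{DFSU,Mar}, and for $\chi=0$ ours is that of \cite{Mar}. Put $b_j:=(N-j)(D-n+j)$ for $1\le j\le N$, put $b_0:=0$, and let
$$\Phi:=\sum_{j=1}^nb_j(f_{j+1}-f_j)=2\sum_{j=1}^nH_j-\chi H_1.$$
The two expressions agree by summation by parts. We claim that
\begin{equation}\label{pot}
\delta_D+\Phi'\le D.
\end{equation}
On an interval of linearity, exactly one block $(p,q]$ contains a positive index. It rises at speed $1/(q-p)$ relative to the other components. So $\delta=n-p$ and $\Phi'=(b_p-b_q)/(q-p)$. If $p\ge1$, then $\delta+\Phi'=D-(N-q)$. If $p=0$ and $q\le n$, then \eqref{pot} is equivalent to $\chi\le q(N-q)$, which is true. If $f=0$ there is equality. This proves \eqref{pot}, and shows that equality holds whenever $q=N$.

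\emph{Step 2: a linear programme.} Let $\Phi_i$ be the minimum of $\Phi$ over concave $H$ with $H_0=H_N=0$, with $H_j\le y_j$ for all $j$, and with $H_i=y_i$. If $H_1=z$, then $H$ lies above the broken line through $(0,0)$, $(1,z)$, $(i,y_i)$ and $(N,0)$. On this broken line
$$\Phi=ny_i+(i-\chi)z.$$
For $i=1$ we must have $z=y_1$. For $i\ge2$, concavity and the constraints at $j<i$ force
$$\frac{y_i}i\le z\le\min_{1\le j<i}\frac{(i-1)y_j-(j-1)y_i}{i-j}.$$
By admissibility this range is non-empty. Every $z$ in it gives a broken line that is concave, because $z\le y_1\le ny_i/(N-i)$, and that lies below $y$. Hence $\Phi_i=ny_i+(i-\chi)z_i$. Let $H^{(i)}$ be the minimising broken line.

\emph{Step 3: the upper bounds.} By \eqref{pot}, $J_D(f,T)\le DT-\Phi(T)+O(1)$. Since $\Phi\ge0$, the upper average is at most $D$. Next take times $T\to\infty$ along which $H(T)/T$ converges and $H_i(T)/T\to y_i$. The limit is feasible for the programme of Step 2. So $\liminf J_D(f,T)/T\le D-\Phi_i$ for every $i$.

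\emph{Step 4: the lower bounds.} Take $T_k\ge k^3T_{k-1}$, and let $i$ run cyclically through $1,\dots,n$ as $k$ increases. For large $k$ we make an excursion that reaches $H=(1-1/k)T_kH^{(i)}$ at time $T_k$. This value has gaps only at $1$ and $i$. Starting from $f=0$, open the gap at $1$ by raising the block $(1,N]$, and then open the gap at $i$ by raising the block $(i,N]$. This takes time $N(1-1/k)z_iT_k\le(1-1/k)T_k$, so it begins no earlier than $T_k/k$. Return to zero by Lemma~\ref{close}(i), and stay there until the next excursion.

On the way out, $\Phi$ and each $H_j$ are convex, non-decreasing functions of time that start from zero. So $\Phi/t$ and $H_j/t$ are largest at $T_k$. There is equality in \eqref{pot} on the way out, so there
$$DT-J_D(f,T)=\Phi(T)+O(T_{k-1})=\Phi(T)+o(T).$$
After $T_k$ and until the next excursion, neither $H_j$ nor $DT-J_D(f,T)$ increases. Therefore $\limsup H_j/t=\max_iH^{(i)}_j=y_j$, and $f\in\cT(\bE(\tau))$. The lower and upper averages of $\delta_D$ are $D-\max_i\Phi_i$ and $D$. Theorem~\ref{var} completes the proof. \qed

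\section{Linear forms and weighted approximation}

In this section $g_t$ is the weighted flow. We prove Theorem~\ref{weights} by adding rare excursions to the Cantor set construction of Kleinbock \& Margulis \cite{KM}. Let $\mathcal E:=\{\Lambda:\lambda_1(\Lambda)=1\}$. By Haj\'os' theorem \cite{Haj}, $\mathcal E$ consists of the lattices that have a unitriangular basis after a permutation of coordinates. So $\mathcal E$ is compact and invariant under duality, and each of its lattices contains a standard basis vector. The last fact is also the reason why weighted badly approximable matrices are Dirichlet improvable; see \cite{KR}.

\emph{Step 1: reductions.} Let $A'$ be the submatrix of $A$ formed by the rows and columns of positive weight. Let $\lambda$ and $\lambda'$ be the first minima for $A$ and $A'$ at a time $t>0$. A vector of norm less than $1$ has $q_j=0$ whenever $r_j=0$, so $\lambda'\le\lambda$. Choosing nearest integers in the rows of weight zero gives $\lambda\le\max(\lambda',1/2)$. Dirichlet's theorem for these rows, with a multiplier at most $\lambda'^{-1/2}$, gives $\lambda\ll\lambda'^{1/(2m)}$. Hence $A$ is in the Folklore set if and only if $A'$ is.

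If only two weights are non-zero, then $A'$ is a real number and the set is empty. Otherwise we may assume that all weights are positive and $N\ge3$. Passing to dual lattices replaces $A$ by $-A^{\mathsf T}$ and interchanges $\br$ and $\bs$. This preserves boundedness, divergence and accumulation on $\mathcal E$. So we may assume that $n\ge2$.

Let $w_0$ be the least weight, let $\eta:=1/20$, and choose $t_0$ with $e^{-w_0t_0}<\eta/8$. Put
\begin{align*}
\cO_0&:=\{\Lambda:\lambda_1(\Lambda)>\eta/4,\ \ \lambda_1(g_t\Lambda)<1/4\text{ for }|t|\le t_0\},\\
\cK&:=\{\Lambda:\lambda_1(\Lambda)\ge\eta/8,\ \ \lambda_1(g_t\Lambda)\le1/2\text{ for }|t|\le t_0\}.
\end{align*}
Choose $\varrho>0$ so that $g_tu(\xi)g_{-t}$ has operator norm at most $2$ whenever $\|\xi\|\le\varrho$ and $t\le t_0$. Then $u(\xi)\cO_0\subset\cK$ for these $\xi$. A \emph{cell} of time $t$ and centre $A$ is the set of $B$ with $g_tu(B-A)g_{-t}=u(\xi)$ for some $\|\xi\|\le\varrho$. Its volume is $\asymp e^{-Nt}$ and its diameter is $\ll e^{-2w_0t}$. We call $g_t\Lambda_A$ its \emph{state}.

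The open set $\cO_0$ contains the diagonal lattice with first and last entries $\eta$ and the others $\eta^{-2/(N-2)}$. Let $\cO$ be a small neighbourhood of this lattice, with closure in $\cO_0$. Every $\Lambda\in\overline\cO$ then has a non-zero vector $v$ with $\|v^-\|<2\eta$ and $u(\xi_*)v\in V^-$ for some $\|\xi_*\|<\varrho/4$.

\emph{Step 2: ordinary steps.} By \cite[Theorem 2.2]{KW}, as $T\to\infty$ the lattices $g_Tu(\xi)\Lambda$, with $\xi$ uniform in a ball, equidistribute in $X$, uniformly for $\Lambda$ in compact sets. So there is $c_0\in(0,1)$ with the following property for all large $T$. Every cell of time $t$ with state in $\cO_0$ contains $M:=\lceil c_0e^{NT}\rceil$ disjoint cells of time $t+T$ with states in $\cO$.

On $[t,t+T]$, the trajectory of any point of these cells lies in the compact set
$$\{g_\theta\Lambda:\ \Lambda\in\cK,\ g_T\Lambda\in\cK,\ 0\le\theta\le T\}.$$
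This set misses $\mathcal E$. That is clear for $\theta\le t_0$ and for $\theta\ge T-t_0$. For the other $\theta$, a standard basis vector of $g_\theta\Lambda$ would give a vector of norm at most $e^{-w_0t_0}<\eta/8$ in $\Lambda$ or in $g_T\Lambda$. Hence $\lambda_1\le1-\eps(T)$ during ordinary steps, for some $\eps(T)>0$.

\emph{Step 3: excursions.} Let $0<\eta'<\eta$ and $\Lambda\in\overline\cO$. We claim that there are $\|\xi\|<\varrho/2$ and an arbitrarily large $S$ with
\begin{equation}\label{exc}
\max_{[0,S]}\lambda_1(g_tu(\xi)\Lambda)<\tfrac14,\qquad\min_{[0,S]}\lambda_1(g_tu(\xi)\Lambda)<2\eta',\qquad g_Su(\xi)\Lambda\in\cO_0.
\end{equation}
The argument again adapts that of \cite{Kh,AW}. Take $v$ and $\xi_*$ as in Step 1. Choose a large $t_1\ge t_0$ and a small ball $U$ about $\xi_*$ such that, for $\xi\in U$, the norm of $g_tu(\xi)v$ is less than $2\eta$ on $[0,t_1]$ and less than $\eta'$ at $t_1$. Put
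$$F(\xi):=\sup_{t\ge t_1}\lambda_1(g_tu(\xi)\Lambda).$$
The set where $F>\eta$ is open, and it is dense by equidistribution. Take $\xi_1$ in it, very near $\xi_*$. As $n\ge2$, there is a non-zero $y\in\R^n$ orthogonal to $v^-$. Choose $w\in\Lambda$ whose direction is very near that of $(-\xi_1y,y)$. After moving $\xi_1$ slightly we have $u(\xi_1)w\in V^-$, with $w^-$ nearly orthogonal to $v^-$. So there is $\zeta=O(\|\xi_1-\xi_*\|)$ with
$$\zeta w^-=0\qquad\text{and}\qquad\zeta v^-=(\xi_1-\xi_*)v^-.$$
The segment from $\xi_1$ to $\xi_1-\zeta$ lies in $U$. Along it $u(\xi)w$ is a fixed vector of $V^-$, so $F$ is continuous there. At $\xi_1-\zeta$ we have $u(\xi)v\in V^-$, so $F<\eta'$. Hence $F(\xi)=\eta$ at some point of the segment, and this value is attained at a time $S>t_1$.

Since $\lambda_1\le\eta$ just after $S$, the lattice $g_Su(\xi)\Lambda$ has a vector $w'$ with $\|w'^+\|\le\|w'^-\|=\eta$. Carry $w'$ into $V^-$ by some $u(\zeta')$ of operator norm at most $2$. This moves $\xi$ by at most $e^{-2w_0S}$, and changes $\lambda_1$ by a factor at most $2$ at all times up to $S$. Now $\lambda_1\le4\eta$ on $[0,S]$, and $\lambda_1<2\eta'$ at $t_1$. Also $\lambda_1\ge\eta/2$ at $S$, and $\lambda_1\le\eta$ from $S$ onwards. This proves \eqref{exc}.

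The conditions \eqref{exc} are open in $\Lambda$. By compactness, every cell of time $t$ with state in $\cO$ therefore contains a cell of time $t+S$ with state in $\cO_0$, where $S$ is bounded in terms of $\eta'$. On $[t,t+S]$, all points of the new cell have $\lambda_1\le1/2$ throughout and $\lambda_1<4\eta'$ somewhere.

\emph{Step 4: the dimension.} Build a Cantor set by ordinary steps, inserting after some of them an excursion, with $\eta'\to0$. Make the excursions so rare that the $M^k$ cells present after $k$ ordinary steps have times $kT+o(k)$. Every trajectory from this set is unbounded, returns to $\cK$ infinitely often, and has $\limsup\lambda_1<1$. So the set lies in $\FS(\br,\bs)$.

Give each of these cells mass $M^{-k}$. By comparing volumes, a ball of radius $r=e^{-2w_0kT}$ meets at most $r^{mn}e^{NkT+o(k)}$ of them. Its mass is therefore at most $r^{mn}c_0^{-k}e^{o(k)}$. The mass distribution principle gives
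$$\dim_H\FS(\br,\bs)\ge mn-\frac{\log(1/c_0)}{2w_0T}.$$
Letting $T\to\infty$ proves Theorem~\ref{weights}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take the standard $\varphi$. Then $\FS$ is the increasing union of the sets $\FS(c)$ with $c<1$. So Theorem~\ref{weights} with equal weights shows that $D(c)\to mn$ as $c\to1$. If $s<\dim(\cS\setminus\VSing)$, Theorem~\ref{DFSU}(iii) gives $f\in\cT(\cS)$ with $\Lim J_{mn}(f,T)/T>s$. Since
$$J_{D(c)}(f,T)\ge J_{mn}(f,T)-(mn-D(c))T,$$
Theorem~\ref{var} gives $\dim(\cS\cap\FS(c))>s$ for $c$ near $1$. The opposite inequality holds because $\FS$ and $\VSing$ are disjoint. The two formulae follow from Theorem~\ref{main} and \eqref{simple} on letting $c\to1$.
\end{proof}

\end{document}
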